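\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{On the Typical and Minimal Numbers of Matchings\\ in Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix $r\ge3$. We prove the graph positivity conjecture of Butera, Federbush and Pernici: in almost every $r$-regular bipartite graph, all finite differences of the normalized logarithm of the number of $m$-matchings are nonnegative. We also prove their two virial positivity conjectures for finite regular graphs, bipartite or not. The main tool is an exact orthogonal expansion, which gives a limit law for the entire matching sequence.

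For $m\le(1-\varepsilon)n$ we determine, up to a factor $1+o(1)$, the minimal number of $m$-matchings in an $r$-regular bipartite graph on $2n$ vertices. In this range, and for large $n$, we confirm the conjecture of Friedland, Krop and Markstr\"om that multiple edges do not lower the minimum.
\\[\baselineskip]
2020 Mathematics Subject Classification: 05A16, 05C70, 05C80, 82B20.
\\[\baselineskip]
Keywords and phrases: matchings, random regular graphs, graph positivity, virial positivity, Lower Matching Conjecture.
\end{abstract}

\section{Introduction}

For a graph $G$, possibly with multiple edges, let $\phi(m,G)$ count the sets of $m$ pairwise disjoint edges, and put $\Phi_G(x)=\sum_m\phi(m,G)x^m$. Throughout, $r\ge3$ is fixed, $C$ stands for constants depending only on $r$, $(a)_k=a(a-1)\cdots(a-k+1)$, and $\Delta$ is the forward difference in $m$.

Let $\cG(2n,r)\subset\cG_{\mult}(2n,r)$ be the sets of $r$-regular bipartite simple graphs and multigraphs on $n+n$ labeled vertices. Let $\lambda(m,n,r)$ and $\mu(m,n,r)$ be the minima of $\phi(m,G)$ on these two sets. Friedland, Krop and Markstr\"om \cite{FKM} showed that the mean of $\phi(m,G)$ in the configuration model is
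\begin{equation}\label{mean}
E(m,n,r)={n\choose m}^2r^{2m}\Big/{rn\choose m}.
\end{equation}
Its growth rate per vertex, as $m/n\to p$, is
\[
gh_r(p)=\tfrac12\big(p\log r-p\log p-2(1-p)\log(1-p)+(r-p)\log(1-\tfrac pr)\big).
\]
Their Lower Matching Conjecture says that no graph falls much below this mean. Gurvits \cite{Gur} proved its asymptotic form. Csikv\'ari \cite[Theorem 1.5]{Csi} proved it in the stronger form
\begin{equation}\label{csi}
\lambda(m,n,r)\ge\beta(n,m)e^{2n\,gh_r(m/n)},\qquad
\beta(n,m):={n\choose m}\Big(\frac mn\Big)^m\Big(1-\frac mn\Big)^{n-m}.
\end{equation}
Their Upper Matching Conjecture holds asymptotically \cite{DJPR} and for large $n$ \cite{DJP}. We do not settle its remaining cases.

We study two finer questions: how closely a typical graph follows (\ref{mean}), and how far below (\ref{mean}) a graph can lie.

The first question was given a precise form by Butera, Federbush and Pernici, who were guided by the signs in the Federbush--Friedland series for the monomer-dimer entropy \cite{FF}. For $G\in\cG(2n,r)$ let
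\[
d(m)=\log\frac{\phi(m,G)}{r^m}-\log\frac{\phi(m,K_{2n})}{(2n-1)^m}.
\]
The \emph{graph positivity conjecture} \cite{BFP1} asserts that the proportion of graphs satisfying
\begin{equation}\label{gp}
\Delta^kd(m)\ge0\quad\text{for all }k,m\ge0\text{ with }k+m\le n
\end{equation}
tends to $1$. The two \emph{virial positivity conjectures} \cite{BFP2} assert the same for the inequalities
\begin{equation}\label{vp}
\Delta^k\log\big(m!\,\phi(m,G)\big)\le0,\qquad
\Delta^k\log\big(m!\,(n-m)!\,\phi(m,G)\big)\le0,
\end{equation}
required for all $k\ge2$ and $0\le m\le n-k$. These two are also stated for general regular graphs on $v$ vertices, with $n=\lfloor v/2\rfloor$.

The papers \cite{BFP1,BFP2} verify the inequalities for the mean (\ref{mean}). Federbush \cite{Fed1,Fed2}, building on expansions of Wanless \cite{Wan} and Pernici \cite{Per}, obtained weak versions in which $k$ and $m$ are fixed and lie in a finite range. The difficulty in the full conjectures is that $k$ may be of order $n$. Then $\Delta^k$ can magnify an error by $2^k$, so an asymptotic formula for each $\phi(m,G)$ does not suffice.

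We prove all three conjectures in Theorems \ref{pos} and \ref{posgen}. They follow from a limit law. Let $Z_2,Z_4,\ldots$ be independent Poisson variables with $\Ex Z_\ell=(r-1)^\ell/\ell$, and set
\begin{equation}\label{W}
W(p)=\sum_{\ell=2,4,\ldots}\Big(Z_\ell\log(1+t^\ell)-\frac{(r-1)^\ell t^\ell}{\ell}\Big),\qquad t=\frac p{r-p}.
\end{equation}
Theorem \ref{limit} shows that $\log\big(\phi(m,G)/E(m,n,r)\big)$, as a function of $p=m/n\in[0,1]$, converges in distribution to $W$ in a norm that controls the differences of all orders. For a single density, laws of this type come from the second moment and small subgraph conditioning methods, see \cite{BM,Jan,Li}. Our method is different.

For the second question, \cite{Csi} determines the minimum up to a constant factor when $m\le(1-\varepsilon)n$. In this range Theorem \ref{min} gives, for large $n$,
\begin{equation}\label{sharp}
\lambda(m,n,r)=\mu(m,n,r)=(1+o(1))\sqrt{1-\Big(\frac{(r-1)m}{rn-m}\Big)^2}\;E(m,n,r).
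\end{equation}
The first equality was conjectured in \cite{FKM} for all admissible $m$ and $n$. We do not prove it for small $n$, or for $m$ close to $n$.

In \S2 we derive the orthogonal expansion, and in \S3 we show that its terms decay exponentially. The limit law is proved in \S4, the positivity conjectures in \S5, and (\ref{sharp}) in \S6.

\section{An orthogonal expansion of the number of $m$-matchings}

Let $N=rn$ and split $[N]=\{1,\ldots,N\}$ into $n$ cells of size $r$. A permutation $\pi\in S_N$ defines $G_\pi\in\cG_{\mult}(2n,r)$: its edge $s$ joins the cell of $s$ in the first class to the cell of $\pi(s)$ in the second. The configuration model is $G_\pi$ with $\pi$ uniform. Conditioned on being simple, it is uniform on $\cG(2n,r)$.

Let $V_k$ be the space of real functions on the $k$-subsets of $[N]$, with the standard inner product and the natural action of $S_N$. Define $U:V_k\to V_{k+1}$ by $(Uf)(S)=\sum_{s\in S}f(S\setminus\{s\})$, and let $D$ be its adjoint. On $V_k$ we have $DU-UD=(N-2k)I$, and hence
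\begin{equation}\label{comm}
DU^i=U^iD+i(N-2k-i+1)U^{i-1}.
\end{equation}
Put $H_j=V_j\cap\ker D$. We use the following classical facts \cite[Ch.~6]{CST}. For $k\le N/2$ the space $V_k$ is the orthogonal sum of the spaces $U^{k-j}H_j$, $0\le j\le k$. The $H_j$ are absolutely irreducible, pairwise nonisomorphic, and of dimension $d_j={N\choose j}-{N\choose j-1}$. By (\ref{comm}),
\begin{equation}\label{isom}
\ip{U^iu}{U^iu'}=i!\,(N-2j)_i\ip u{u'}\quad\text{for }u,u'\in H_j.
\end{equation}
The Schur orthogonality relations give, for uniform $\pi$,
\begin{equation}\label{schur}
\Ex\ip{\pi f}{f'}^2=\|f\|^2\|f'\|^2/d_j\quad\text{for }f,f'\in U^{k-j}H_j.
\end{equation}

Let $f_k\in V_k$ be the indicator of the sets that meet each cell at most once. Then
\[
\phi(m,G_\pi)=\ip{\pi f_m}{f_m},\qquad Df_k=r(n-k+1)f_{k-1}.
\]
Write $f_{k,j}$ for the component of $f_k$ in $U^{k-j}H_j$, and put $u_j=f_{j,j}$. Taking components in the second identity and using (\ref{comm}), we get by induction on $i$
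\begin{equation}\label{comp}
f_{j+i,j}=\frac{r^i(n-j)_i}{i!\,(N-2j)_i}\,U^iu_j.
\end{equation}
So one vector $u_j$ governs the $j$th component of every $f_k$.

\begin{theo}\label{expand}
Let $X_j=\ip{\pi u_j}{u_j}$ and $\kappa_j=(N)_{2j}\big/\big(r^{2j}(n)_j^2\big)$. For every $\pi$ and $0\le m\le n$,
\begin{equation}\label{exact}
\rho(m):=\frac{\phi(m,G_\pi)}{E(m,n,r)}=\sum_{j=0}^n\kappa_jX_j\frac{(m)_j}{(N-m)_j}.
\end{equation}
For $j\le m$ the $j$th term equals $\ip{\pi f_{m,j}}{f_{m,j}}/\|f_{m,0}\|^2$.
\end{theo}

\begin{proof}
We have $\phi(m,G_\pi)=\sum_{j\le m}\ip{\pi f_{m,j}}{f_{m,j}}$. By (\ref{isom}) and (\ref{comp}) the $j$th summand is
\[
X_j\,\frac{r^{2(m-j)}(n-j)_{m-j}^2}{(m-j)!\,(N-2j)_{m-j}}.
\]
For $j=0$ it equals $\|f_{m,0}\|^2=E(m,n,r)$. Divide by this number, and use $(N)_m/(N-2j)_{m-j}=(N)_{2j}/(N-m)_j$.
\end{proof}

\section{Exponential decay of the terms}

Set
\[
\gamma=\frac1{2r}\Big(\frac r{r-1}\Big)^{2r-2}.
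\]
For $r=3$ we have $\gamma=27/32$, and for $r\ge4$ we have $\gamma<e^2/8$. Thus $\gamma<1$.

\begin{lemma}\label{decay}
Let $\theta_j=\|f_{n,j}\|^2/\|f_{n,0}\|^2$. Then $\theta_j^2\le C\gamma^jd_j$ for $0\le j\le n$.
\end{lemma}

\begin{proof}
We may assume $j\ge1$. By (\ref{comm}), $D$ annihilates the vector
\[
\sum_{i=0}^j\frac{(-r)^i(n-j+i)_i}{i!\,(N-2j+i+1)_i}\,U^if_{j-i}.
\]
This vector differs from $f_j$ by an element of $UV_{j-1}$, so it is $u_j$. On the support of $f_j$ the function $U^if_{j-i}$ equals $(j)_i$. Therefore
\[
\|u_j\|^2=\ip{u_j}{f_j}={n\choose j}r^j\sum_{i=0}^j{j\choose i}(-r)^i\frac{(n-j+i)_i}{(N-2j+i+1)_i}.
\]
The last fraction is the $i$th moment of the beta distribution with parameters $n-j+1$ and $N-n-j+1$. Theorem \ref{expand}, with $\pi$ the identity and $m=n$, now gives
\begin{equation}\label{integral}
\theta_j=(N-2j+1){N\choose n}{n\choose j}r^{-j}\int_0^1(1-rx)^jx^{n-j}(1-x)^{N-n-j}\,dx.
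\end{equation}
Put $s=r-1$, substitute $x=(1-y)/r$, and define on $[-s,1]$
\[
g(y)=(1-y)(1+y/s)^s,\qquad h(y)=|y|(1+y/s)^{s-1}.
\]
Since ${N\choose n}r^{-n}(s/r)^{sn}\le C/\sqrt n$, we obtain
\begin{equation}\label{gh}
\theta_j\le C\sqrt n\,{n\choose j}\Big(\frac rs\Big)^j\int_{-s}^1h^jg^{n-j}\,dy.
\end{equation}
The function $g$ increases from $0$ to $1$ on $[-s,0]$ and decreases to $0$ on $[0,1]$. Also $|g'|=(r/s)h$. We claim that
\begin{equation}\label{key}
h^2\le A^2(1-g),\qquad A:=(r/s)^{s-1}\ge3/2.
\end{equation}
On $[0,1]$ the function $h$ is convex, so $(h^2)'/(1-g)'=2sh'/r$ increases. Both $h^2$ and $1-g$ vanish at $0$. Hence $h^2/(1-g)$ increases too, and its value at $1$ is $A^2$. On $[-s,0]$ we have
\[
1-g(y)=\frac rs\int_y^0h\ge\frac r{2s}\,y^2(1+y/s)^{s-1}\ge\frac{h(y)^2}2.
\]
This proves (\ref{key}).

Taking $g$ as the variable on each of the two intervals, we get
\[
{n\choose j}\int_{-s}^1h^jg^{n-j}\,dy\le2A^j{n\choose j}\int_0^1(1-g)^{(j-1)/2}g^{n-j}\,dg
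=2A^j\frac{n!\,\Gamma(\frac{j+1}2)}{j!\,\Gamma(n-\frac j2+\frac32)}.
\]
By the duplication formula, $\Gamma(\frac{k+1}2)^2$ lies between two absolute positive multiples of $2^{-k}k!/\sqrt{k+1}$. Apply this with $k=j$, $k=2n+1$ and $k=2n-j+2$. It follows that the square of the last fraction is at most
\[
\frac Cn\,4^{-j}{2n\choose j}\le\frac Cn\,(2r)^{-j}{N\choose j}.
\]
With (\ref{gh}) this yields $\theta_j^2\le C\gamma^j{N\choose j}$. Finally, ${N\choose j}\le2d_j$ because $j\le N/3$.
\end{proof}

Let $Y_j$ be the $j$th term of (\ref{exact}) at $m=n$. Theorem \ref{expand}, (\ref{schur}) and Lemma \ref{decay} give, with $M=N$,
\begin{equation}\label{Yb}
\rho=\sum_{j=0}^nY_jb_j,\qquad b_j(m):=\frac{(m)_j\,(M-n)_j}{(n)_j\,(M-m)_j},\qquad \Ex Y_j^2=\frac{\theta_j^2}{d_j}\le C\gamma^j.
\end{equation}

\section{The limit law}

\subsection{Short cycles}

Let $Z_\ell(G)$ be the number of $\ell$-cycles of $G$, where two parallel edges form a $2$-cycle. We use two standard properties of the configuration model \cite{Jan,Wor}. Any finitely many of the variables $Z_\ell(G_\pi)$ converge jointly to the variables $Z_\ell$ of (\ref{W}). For fixed $J$, with probability tending to $1$, no subgraph with at most $J$ edges has more edges than vertices.

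If $0<t_0<(r-1)^{-1/2}$, then $\sum|Z_\ell-\Ex Z_\ell|t_0^\ell$ and $\sum Z_\ell t_0^{2\ell}$ have finite means. Hence $W$ is almost surely analytic in the disc $|t|<(r-1)^{-1/2}$. As formal series in $t$,
\[
e^W=\sqrt{1-(r-1)^2t^2}\,\prod_\ell(1+t^\ell)^{Z_\ell}=:\sum_j\xi_jt^j.
\]

\begin{lemma}\label{cycles}
For fixed $J$, the vector $(Z_2(G_\pi),X_0,\ldots,X_J)$ converges in distribution to $(Z_2,\xi_0,\ldots,\xi_J)$.
\end{lemma}

\begin{proof}
Define $q_k\in V_k$ by $q_k(S)=\prod_c(1-\#(S\cap c))$, the product running over the cells. Expanding the product gives $q_k=\sum_l(-1)^lU^{k-l}f_l/(k-l)!$. By (\ref{comp}),
\begin{equation}\label{q}
q_k=\sum_{j=0}^k\frac{(-1)^ja_{j,k-j}}{(k-j)!}\,U^{k-j}u_j,\qquad
a_{j,i}:=\sum_{b=0}^i(-1)^b{i\choose b}\frac{r^b(n-j)_b}{(N-2j)_b}.
\end{equation}
Fix $i$ and $j$. The logarithm of the last fraction is $\sum_{l\ge1}P_l(b)N^{-l}$. Here $P_l$ is a polynomial of degree at most $l+1$, and $P_1$ has leading term $-(r-1)b^2/2$. So in the fraction itself the coefficient of $N^{-l}$ is a polynomial with leading term $(-(r-1)b^2/2)^l/l!$. The alternating sum annihilates polynomials of degree less than $i$. Thus
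\begin{equation}\label{a}
a_{j,2l}=(1+o(1))\,(2l-1)!!\,\Big(-\frac{r-1}N\Big)^l,\qquad a_{j,2l+1}=O(N^{-l-1}).
\end{equation}

Now consider
\[
L_k:=\ip{\pi q_k}{q_k}=\sum_{F\subset E(G_\pi),\ \#F=k}\ \prod_{x\in V(G_\pi)}(1-\deg_Fx).
\]
Subgraph sums of this kind go back to Nagle \cite{Nag}. By (\ref{isom}) and (\ref{q}),
\[
L_k=\sum_{j+i=k}X_j\,a_{j,i}^2\,\frac{(N-2j)_i}{i!}.
\]
This system is triangular with unit diagonal. By (\ref{a}), the coefficient of $X_j$ tends to the coefficient of $t^{k-j}$ in $(1-(r-1)^2t^2)^{-1/2}$.

Only sets $F$ without vertices of degree $1$ contribute to $L_k$. With probability tending to $1$, every such $F$ with at most $J$ edges is a union of disjoint cycles. In that case
\begin{equation}\label{loop}
\sum_kL_kt^k\equiv\prod_\ell\big(1+(-t)^\ell\big)^{Z_\ell(G_\pi)}\pmod{t^{J+1}}.
\end{equation}
Inverting the triangular system proves the lemma.
\end{proof}

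\subsection{Newton coefficients}

Every real function $F$ on $\{0,\ldots,n\}$ has the Newton expansion
\[
F=\sum_{k=0}^n\hat F(k)e_k,\qquad e_k(m)=\frac{(m)_k}{(n)_k},\qquad \hat F(k)={n\choose k}\Delta^kF(0).
\]
For $R\ge1$ let $\cA_R$ be the Banach algebra of real power series $\sum c_kp^k$ with finite norm $\sum|c_k|R^k$. We regard $F$ as the element $\sum\hat F(k)p^k$ of $\cA_R$. This defines $\|F\|_R$, and also the convergence of functions $F_n$ on $\{0,\ldots,n\}$ to a series. Note that $\max|F|\le\|F\|_R$. Products, exponentials and logarithms of functions are always taken pointwise.

\begin{lemma}\label{log}
If $w\in\cA_R$ and $F_n\to e^w$, then $F_n>0$ for large $n$, and $\log F_n\to w$.
\end{lemma}

\begin{proof}
The number $e_a(m)$ is the probability that a random $a$-subset of $[n]$ lies in $[m]$. Hence $e_ae_b=\sum_{k\le a+b}c_ke_k$, where $c_k$ is the probability that independent random subsets of sizes $a$ and $b$ have a union of size $k$. It follows that $\|\cdot\|_R$ is submultiplicative for the pointwise product.

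For fixed $a,b$ we have $c_{a+b}\to1$. By truncation, a product of convergent sequences therefore converges to the product of the limits. The same then holds for exponentials.

Let $w_n$ be the function whose Newton coefficients are the first $n+1$ coefficients of $w$. Then $w_n\to w$, so $\|e^{-w_n}F_n-1\|_R\to0$. Thus $F_n>0$ for large $n$, and the logarithmic series gives $\|\log F_n-w_n\|_R\to0$.
\end{proof}

\begin{lemma}\label{basis}
Define $b_j$ by (\ref{Yb}) with a real $M\ge rn-\frac12$. Let $1\le R<r$ and $\tau=(r-1)R/(r-R)$. Then $\|b_j\|_R\le\tau^j$. If $j$ is fixed and $M/n\to r$, then $b_j\to\big((r-1)p/(r-p)\big)^j$ in $\cA_R$.
\end{lemma}

\begin{proof}
Assume $j\ge1$. For $m\ge j$ the Chu--Vandermonde identity gives
\[
\frac{(M-j)_j}{(M-m)_j}=\sum_{i=0}^{m-j}{j+i-1\choose i}\frac{(m-j)_i}{(M-2j)_i}.
\]
So $\hat b_j(k)=0$ for $k<j$, and $\hat b_j(j+i)$ is proportional to ${j+i-1\choose i}r^{-i}\omega_i$. Here $\omega_i=r^i(n-j)_i/(M-2j)_i$ for $i\le n-j$, and $\omega_i=0$ for larger $i$. The coefficients $\hat b_j(k)$ sum to $b_j(n)=1$.

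The sequence $\omega_i$ is nonincreasing, since $r(n-j-i)\le M-2j-i$. Reweighting a probability distribution by a nonincreasing factor cannot raise the mean of $R^i$. Hence
\[
\|b_j\|_R\le R^j(1-1/r)^j(1-R/r)^{-j}=\tau^j.
\]
For fixed $i,j$ we have $\omega_i\to1$, and dominated convergence gives the limit.
\end{proof}

\begin{theo}\label{limit}
There is $R=R(r)>1$ such that, in the configuration model, $\log\rho$ converges in distribution in $\cA_R$ to $W$. For the uniform measure on $\cG(2n,r)$ the same holds with $Z_2$ replaced by $0$. In particular, if $m/n\to p\in[0,1]$, then $\phi(m,G)/E(m,n,r)$ converges in distribution to $e^{W(p)}$.
\end{theo}

\begin{proof}
Choose $R>1$ so close to $1$ that $\tau\sqrt\gamma<1$ and $\tau<\sqrt{r-1}$. The series $t=p/(r-p)$ then has norm $\tau/(r-1)<(r-1)^{-1/2}$. So almost surely $W\in\cA_R$, and $\sum_{j\le J}\xi_jt^j\to e^W$ in $\cA_R$ as $J\to\infty$.

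For fixed $j$ we have $Y_j=(1+o(1))(r-1)^{-j}X_j$. By Lemmas \ref{cycles} and \ref{basis}, for fixed $J$ the sum $\sum_{j\le J}Y_jb_j$ converges in distribution to $\sum_{j\le J}\xi_jt^j$, jointly with $Z_2(G_\pi)$. By (\ref{Yb}) and Lemma \ref{basis}, uniformly in $n$,
\[
\Ex\Big\|\sum_{j>J}Y_jb_j\Big\|_R\le C\sum_{j>J}(\tau\sqrt\gamma)^j.
\]
Therefore $(Z_2(G_\pi),\rho)$ converges in distribution to $(Z_2,e^W)$, see \cite[Theorem 3.2]{Bil}. Skorokhod's representation and Lemma \ref{log} allow us to take logarithms.

For simple graphs, condition on the event $Z_2(G_\pi)=0$, whose limiting probability is positive. The last assertion holds because $0\le e_k\le1$ and $e_k(m)\to p^k$.
\end{proof}

\section{The positivity conjectures}

\subsection{Bipartite graphs}

For $n-1<a<b\le\infty$ put
\[
Q_{a,b}(m)=\sum_{i=0}^{m-1}\log\frac{1-i/b}{1-i/a}.
\]
The $(k-1)$th difference of $i\mapsto1/(x-i)$ at $0$ is $(k-1)!/(x)_k$. Integrating in $x$ gives
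\begin{equation}\label{Q}
\hat Q_{a,b}(k)=\frac1k\int_a^b\frac{(n)_k}{(x)_k}\,dx>0,\qquad2\le k\le n.
\end{equation}

\begin{theo}\label{pos}
For every $r\ge3$, the proportion of graphs in $\cG(2n,r)$ that satisfy (\ref{gp}) and (\ref{vp}) tends to $1$ as $n\to\infty$.
\end{theo}

\begin{proof}
Call a sequence of deterministic functions $Q_n$ \emph{dominant} if $\hat Q_n(k)\ge1/(4k^2)$ for $2\le k\le n$, and $\hat Q_n(k)\to\infty$ for each fixed $k\ge2$.

Given $\delta>0$, Theorem \ref{limit} provides $K$ such that $\|\log\rho\|_R\le K$ with probability at least $1-\delta$ for large $n$. On this event the $k$th Newton coefficient of $\log\rho$ has modulus at most $KR^{-k}$. This is less than $1/(4k^2)$ for all but boundedly many $k$. Hence for dominant $Q_n$, with probability tending to $1$, all Newton coefficients of $Q_n\pm\log\rho$ of order at least $2$ are positive.

From (\ref{mean}) and $\phi(m,K_{2n})=(2n)_{2m}/(2^mm!)$ we compute
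\[
d=Q_{n-1/2,\,n}+Q_{N,\infty}+\log\rho.
\]
By (\ref{Q}), $\hat Q_{n-1/2,\,n}(k)\ge1/(2k)$, and $\hat Q_{N,\infty}(k)\to\infty$ for fixed $k\ge2$. So their sum is dominant. Also $d(0)=d(1)=0$. Thus all Newton coefficients of $d$ are nonnegative with probability tending to $1$. This implies (\ref{gp}), because $\Delta^ke_j\ge0$ for all $k,j$.

In the same way,
\[
-\log\big(m!\,(n-m)!\,\phi(m,G)\big)=Q_{n,N}(m)-\log\rho(m)+\text{an affine function of }m.
\]
We have $\hat Q_{n,N}(k)\ge\hat Q_{n+1/2,\,2n}(k)$, and the latter tends to infinity for fixed $k$. Integrating only over $[n+\frac12,n+1]$ gives
\[
\hat Q_{n+1/2,\,2n}(k)\ge\frac{n+1-k}{2k(n+1)}\ge\frac1{4k^2}.
\]
So $Q_{n+1/2,\,2n}$ and $Q_{n,N}$ are dominant, which proves the second inequality in (\ref{vp}). The first follows from it, since $\log(n-m)!$ is $Q_{n,\infty}(m)$ plus an affine function.
\end{proof}

\subsection{General regular graphs}

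\begin{theo}\label{posgen}
For every $r\ge3$, the proportion of simple $r$-regular graphs on $v$ labeled vertices that satisfy (\ref{vp}), with $n=\lfloor v/2\rfloor$, tends to $1$ as $v\to\infty$ with $rv$ even.
\end{theo}

\begin{proof}
We use the constructions of \S2 and \S3 with $v$ cells, so now $N=rv$. Let $G$ be the multigraph defined by a uniform pairing of $[N]$. Let $\chi_m\in V_{2m}$ be the indicator of the unions of $m$ pairs, and let $\chi_{m,j}$ be its component in $U^{2m-j}H_j$. Then
\[
\phi(m,G)=\ip{f_{2m}}{\chi_m},\qquad D\chi_m=U\chi_{m-1}.
\]
By (\ref{comm}), for $2m\ge j+2$,
\begin{equation}\label{rec}
\ip{U^{2m-j}u_j}{\chi_m}=(2m-j-1)(N-j-2m+2)\ip{U^{2m-j-2}u_j}{\chi_{m-1}}.
\end{equation}
For $2m=j+1$ the left side vanishes, so odd $j$ do not contribute. Put $X_i=\ip{u_{2i}}{\chi_i}$. By (\ref{comp}) and (\ref{rec}) we have $\phi(m,G)=\sum_{i\le m}X_iw_i(m)$, where $w_i(i)=1$ and
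\begin{equation}\label{wrec}
\frac{w_i(m)}{w_i(m-1)}=\frac{r^2(v-2m+2)(v-2m+1)}{(2m-2i)(N-2i-2m+1)}.
\end{equation}
With $M=(N-1)/2$, the ratio $w_i(m)/w_0(m)$ is thus proportional to $(m)_i/(M-m)_i$. Hence
\[
\rho:=\phi(\cdot,G)/w_0=\sum_{i=0}^nY_ib_i,\qquad
Y_i=\frac{\ip{f_{2n,2i}}{\chi_{n,2i}}}{\|f_{2n,0}\|\,\|\chi_{n,0}\|}.
\]
For fixed $i$ we have $w_0(i)\sim M^i/i!$, so $Y_i=(1+o(1))(r-1)^{-i}X_i$.

We first bound $\Ex Y_i^2$. By Theorem \ref{expand} the ratio $\|f_{k,2i}\|^2/\|f_{k,0}\|^2$ is nondecreasing in $k$. By Lemma \ref{decay} it is at most $C\gamma^i\sqrt{d_{2i}}$. Let $\eta(m)=\|\chi_{m,2i}\|^2/\|\chi_{m,0}\|^2$. Vandermonde's identity and log-concavity give ${N\choose2i}\le(2i+1){N/2\choose i}^2$, so
\[
\eta(i)\le\frac{\|\chi_i\|^2}{\|\chi_{i,0}\|^2}={N\choose2i}\Big/{N/2\choose i}\le\sqrt{2(2i+1)d_{2i}}.
\]
Taking norms in $D\chi_{m,j}=U\chi_{m-1,j}$ gives
\[
\frac{\|\chi_{m,j}\|^2}{\|\chi_{m-1,j}\|^2}=\Big(1-\frac1{2m-j}\Big)\Big(1+\frac1{N-j-2m+1}\Big).
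\]
Therefore $\eta(m)\le(1+1/v)\eta(m-1)$ for $i<m\le n$, and $\eta(n)\le2\eta(i)$. The pairing is the image of a fixed one under a uniform permutation. So (\ref{schur}) yields $\Ex Y_i^2\le C\sqrt{2i+1}\,\gamma^i$.

Next, $L_k=\ip{q_{2k}}{\chi_k}$ is the same subgraph sum as in Lemma \ref{cycles}, and (\ref{loop}) holds with probability tending to $1$. By (\ref{q}), (\ref{a}) and (\ref{rec}), the coefficient of $X_i$ in $L_{i+l}$ tends to ${2l\choose l}(-(r-1)/4)^l$. This is the coefficient of $t^l$ in $(1+(r-1)t)^{-1/2}$. In the present model the cycle counts tend to independent Poisson variables $Z_\ell$, $\ell\ge1$, with means $(r-1)^\ell/(2\ell)$ \cite{Wor}. So the $X_i$ converge, jointly with the cycle counts, to the coefficients in $t$ of $e^{\tilde W}$, where
\[
\tilde W=\sum_{\ell\ge1}\Big(Z_\ell\log\big(1+(-t)^\ell\big)-\frac{(r-1)^\ell(-t)^\ell}{2\ell}\Big).
\]
Like $W$, this series is almost surely analytic for $|t|<(r-1)^{-1/2}$.

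These are all the inputs to the proof of Theorem \ref{limit}, and the factor $\sqrt{2i+1}$ does not affect its tail estimate. Conditioning on the absence of loops and $2$-cycles, we conclude that for simple graphs $\rho>0$ with probability tending to $1$, and $\|\log\rho\|_R$ is bounded in probability.

Finally, by (\ref{wrec}), $-\log(m!\,(n-m)!\,w_0(m))$ is $Q_{a,M}(m)$ plus an affine function. Here $a=n-\frac12$ for even $v$ and $a=n+\frac12$ for odd $v$. Since $M\ge2n$, the sequence $Q_{a,M}$ is dominant, and we finish as in Theorem \ref{pos}.
\end{proof}

In \cite{BFP1,BFP2} the graphs are $2$-connected and are counted up to isomorphism. This changes neither theorem: almost all the graphs in question are $2$-connected \cite{Wor}, and their mean number of automorphisms tends to $1$ \cite{MW}.

\section{The minimal number of $m$-matchings}

We first treat small densities by a switching.

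\begin{lemma}\label{switch}
If $2\le m<n/(4r^2)$, then every minimizer of $\phi(m,\cdot)$ in $\cG_{\mult}(2n,r)$ is simple.
\end{lemma}

\begin{proof}
Suppose $G$ has two parallel edges $xy$. Choose an edge $x'y'$ such that $xy'$ and $x'y$ are not edges. This excludes at most $2r^2<rn$ edges. Remove $x'y'$ and one copy of $xy$ to get $G_0$. Add $xy'$ and $x'y$ to $G_0$ to get $G'$. Let $c_{ab}$ count the $(m-1)$-matchings of $G_0$ that cover both $a$ and $b$. Inclusion--exclusion gives
\[
\phi(m,G)-\phi(m,G')=c_{xy}+c_{x'y'}-c_{xy'}-c_{x'y}.
\]
Write $\phi_k=\phi(k,G_0-x-y)$, with $\phi_k=0$ for $k<0$. The remaining edge $xy$ shows that $c_{xy}\ge\phi_{m-2}$.

For $0\le k<m$, each $k$-matching of $G_0-x-y$ extends by at least $rn-2r(k+1)\ge n$ edges. Thus $0<\phi_k\le(m/n)\phi_{k+1}$. Consequently each of $c_{xy'}$ and $c_{x'y}$ is at most
\[
r^2(\phi_{m-3}+r\phi_{m-4})\le2r^2(m/n)\phi_{m-2}<\phi_{m-2}/2.
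\]
So $\phi(m,G')<\phi(m,G)$.
\end{proof}

For $0<p<1$ put
\[
x(p)=\frac{p(r-p)}{r^2(1-p)^2},\qquad B(p)=\frac{(1-p/r)^r}{(1-p)^2},\qquad
\sigma(p)^2=\frac{p(1-p)(r-p)}{r+(r-2)p}.
\]
Differentiation gives $d\log B/d\log x=p$ and $dp/d\log x=\sigma^2$. Hence
\begin{equation}\label{legendre}
\min_{0<p'<1}B(p')x(p')^{-p}=B(p)x(p)^{-p}=e^{2gh_r(p)}.
\end{equation}

We need two results of Csikv\'ari \cite[Theorem 1.6 and \S2]{Csi}. First, $\Phi_G(x(p))\ge B(p)^n$ for all $G\in\cG(2n,r)$. Second, $\Phi_{G_n}(x(p))^{1/n}\to B(p)$ whenever graphs $G_n$ of bounded degree on $2n$ vertices converge locally to the $r$-regular tree. The next lemma is an averaged form of his $2$-lift argument.

\begin{lemma}\label{lift}
Let $G\in\cG_{\mult}(2n,r)$ and $x=x(p)$. Choose two independent matchings, each with probability proportional to $x^{\text{size}}$, and let $c$ be the number of cycles in their symmetric difference. Then
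\[
\Phi_G(x)\ge B(p)^n\,(\Ex2^{-c})^{-1/2}.
\]
\end{lemma}

\begin{proof}
A signing of the edges of $G$ defines a $2$-lift $G'$, in which the negative edges cross between the two sheets. A matching of $G'$ projects to a disjoint union of doubled edges, paths and even cycles. A doubled edge has one preimage and a path has two. A cycle has two if the product of its signs is positive, and none otherwise. The trivial signing counts all pairs of matchings of $G$. Therefore $\Phi_{G'}(x)\le\Phi_G(x)^2$, and the average of $\Phi_{G'}(x)$ over all signings is $\Phi_G(x)^2\,\Ex2^{-c}$.

The average number of $2$-cycles in $G'$ is $Z_2(G)$, while the trivial lift has $2Z_2(G)$. So if $G$ is not simple, some lift has fewer $2$-cycles, and iterating we reach a simple graph. Thus the bound $\Phi_G(x)\ge B(p)^n$ extends to multigraphs. Apply it to every $G'$ and average.
\end{proof}

\begin{theo}\label{min}
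Let $r\ge3$ and $\varepsilon>0$. For $n\ge n_0(r,\varepsilon)$ and $2\le m\le(1-\varepsilon)n$, every minimizer of $\phi(m,\cdot)$ in $\cG_{\mult}(2n,r)$ is simple. Moreover, (\ref{sharp}) holds uniformly in this range.
\end{theo}

\begin{proof}
It suffices to consider sequences with $m/n\to p\in[0,1-\varepsilon]$. Let $G_n$ be a minimizer, and put
\[
t=p/(r-p),\qquad T=\sqrt{1-(r-1)^2t^2}\,E(m,n,r).
\]

Since $(r-1)t<1$, the sum $\sum_{\ell\ge4}Z_\ell\log(1+t^\ell)$ has finite mean. Its terms are independent, and each vanishes with positive probability. So for every $\delta>0$ the sum is less than $\delta$ with positive probability. Theorem \ref{limit} now gives
\begin{equation}\label{upper}
\mu(m,n,r)\le\lambda(m,n,r)\le(1+o(1))T.
\end{equation}

For the lower bound, rewrite (\ref{mean}) as
\begin{equation}\label{Ebeta}
E(m,n,r)=e^{2n\,gh_r(m/n)}\beta(n,m)^2/\beta(rn,m).
\end{equation}
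If $p=0$, then $G_n$ is simple for large $n$ by Lemma \ref{switch}. Stirling's formula gives $\beta(n,m)\sim\beta(rn,m)$, so (\ref{csi}) completes the proof in this case.

Let $p>0$. Then (\ref{Ebeta}) and Stirling's formula give
\begin{equation}\label{T}
T\sim e^{2n\,gh_r(m/n)}\big/\big(\sigma(p)\sqrt{2\pi n}\big).
\end{equation}
Choose $x_n=x(p_n)$ so that the size $K$ of a random matching of $G_n$, with weight $x_n^K$, has mean $m$. Each edge has probability at most $x_n$, so $x_n\ge m/(rn)$. Also $x_n$ minimizes $\Phi_{G_n}(x)x^{-m}$, and $G_n$ has a perfect matching. Hence $x_n^{n-m}\le\Phi_{G_n}(1)\le2^{rn}$. Thus $x_n$ stays in a compact subset of $(0,\infty)$.

Put $\Omega_n=\Phi_{G_n}(x_n)/B(p_n)^n\ge1$. By (\ref{legendre}),
\begin{equation}\label{lower}
\phi(m,G_n)\ge\Omega_n\,e^{2n\,gh_r(m/n)}\Pr(K=m).
\end{equation}
The zeros of $\Phi_{G_n}$ are real and negative \cite{HL}, so $K$ is a sum of $n$ independent Bernoulli variables. For such a sum an integer mean $m$ is a mode. Moreover $\Pr(K=m)\sim(2\pi\operatorname{Var}K)^{-1/2}$ if the variance tends to infinity. See \cite{Pit} for both facts. The first fact and Chebyshev's inequality give $\Pr(K=m)\ge1/(C\sqrt n)$. By (\ref{upper}), (\ref{T}) and (\ref{lower}), $\Omega_n$ is bounded.

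Fix $\ell$ and a cycle of $G_n$ of length at most $\ell$. Condition the two matchings of Lemma \ref{lift} on all edges that do not meet this cycle. The conditional probability that the cycle lies in their symmetric difference is at least
\[
\min(1,x_n)^\ell(1+x_n)^{-2r\ell}\ge\delta_\ell>0,
\]
with $\delta_\ell$ independent of $n$. If $G_n$ has $k$ such cycles at mutual distances at least $2$, it follows that $\Ex2^{-c}\le(1-\delta_\ell/2)^k$. Therefore
\begin{equation}\label{gain}
\Omega_n\ge(1-\delta_\ell/2)^{-k/2}.
\end{equation}
As $\Omega_n$ and the degrees are bounded, $G_n$ has boundedly many cycles of each fixed length. So $G_n$ converges locally to the $r$-regular tree. Deleting its boundedly many parallel edges changes $\log\Phi_{G_n}(x)$ by $O(1)$ for fixed $x$. Hence $n^{-1}\log\Phi_{G_n}(x(p'))\to\log B(p')$ for every $p'\in(0,1)$.

Write $\Phi_{G_n}(x)=\prod_i(1+\alpha_ix)$, where $\alpha_i>0$ and $\sum\alpha_i=rn$. The functions $n^{-1}\log\Phi_{G_n}(x)$ are analytic in the right half-plane and have modulus at most $r|x|$ there. By Vitali's theorem their derivatives converge locally uniformly. Hence $p_n\to p$ and $\operatorname{Var}K\sim n\sigma(p)^2$.

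Now (\ref{T}) and (\ref{lower}) give $\phi(m,G_n)\ge(1+o(1))\Omega_nT$. Together with (\ref{upper}), this proves the asymptotic formula and shows that $\Omega_n\to1$. By (\ref{gain}) with $\ell=2$ and $k=1$, the graph $G_n$ is simple for large $n$.
\end{proof}

\end{document}
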